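\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\range}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title{Optimal spectral tests for weak principal components:\\
a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobriban (2017) determined the best power that linear spectral statistics (LSS)
can reach against finitely many spikes in correlated noise. The answer depends on
whether a Fredholm integral equation has a solution.

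We give a short proof of this result. After one change of variable, the mean
shift of an LSS is given by the Poisson integral of a step function, and the
covariance kernel is the Green function of a half-plane. The dichotomy then
follows from the maximum principle and one explicit test function.

The proof bypasses a Hilbert space lemma in the original argument that fails for
general compact operators. It also tells exactly which spikes make the equation
solvable, a question that the original paper left open.
\end{abstract}

\section{Introduction}

When the dimension is comparable to the sample size, a weak principal component
produces no outlier among the sample eigenvalues \citep{bbp}. It still displaces
the bulk of the spectrum slightly. For Gaussian white noise, \citet{omh} showed
that this displacement can be detected by a linear spectral statistic (LSS), that
is, by a sum $\sum_i\varphi(\lambda_i)$ over the sample eigenvalues.

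Which $\varphi$ is best when the noise is correlated, and what power does it have?
\citet{dob} answers both questions in terms of a mean shift $\Delta$ and a
covariance operator $K$. If $\Delta$ is in the image of $K$, the best $\varphi$
solves $K\varphi'=-\Delta$, and the power is below one. Otherwise the maximal
power is one. Below, [D] denotes the arXiv version of that paper from February
2016. All numbering and comments refer to that version; we have not examined the
proofs in the journal version. We know of no other proof of the result.

\subsection{Our contributions}

\begin{enumerate}
\item We prove the main result of [D], its Theorems 2.1--2.3, in full. From random
matrix theory we use only the Marchenko--Pastur law and the CLT of \citet{bs04},
both of which [D] also uses. The rest is elementary function theory and the
Cauchy--Schwarz inequality.

A single identity gives the mean shift in closed form. It takes the place of the
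finite-difference analysis and the continuity lemma of [D] (Proposition 4.4 and
Lemma 4.5). The three-case operator analysis and the approximation lemma (Lemmas
4.2 and 4.3) are replaced by a cycle of three implications and one remark on
density. We use neither the spectral theorem nor the compactness of $K$.

\item The proof closes a gap. Lemma 4.2 of [D] deduces, from general properties of
compact operators, that $\la g,\Delta\ra/\la g,Kg\ra^{1/2}$ is unbounded whenever
$\Delta\notin\range(K)$. This deduction is not valid. On $\ell^2$, take
$K=\operatorname{diag}(i^{-2})$ and $\Delta=(i^{-2})_{i\ge1}$. Then
$\Delta\notin\range(K)$, yet the ratio is at most $\pi/\sqrt6$. A proof must
therefore use the particular $K$ and $\Delta$ at hand, as our Lemmas
\ref{lem:max} and \ref{lem:log} do. We also supply a bound on total variation that
is needed to define $\Delta$ as in [D].

\item The same two lemmas decide when the integral equation is solvable (Theorem
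\ref{thm:solv}). This is posed as an open problem in Section 2.1 of [D].
\end{enumerate}

\subsection{Related work}

Two lines of work lie behind the argument. The first concerns subordination. Our
change of variable is the one studied by \citet{sc}. It is a subordination
function in the sense of free probability \citep{cap}, and our region $\Omega$ is
the analogue of the region that \citet{biane} used for semicircular convolution.
Differentiating the Marchenko--Pastur equation in the population spectrum is the
idea of [D]; for white noise, see also \citet{wsy}. \citet{bel} and \citet{shl}
express first-order corrections to free convolutions by composing a transform of
the perturbation with a subordination function. Our Lemma \ref{lem:shift} is a
formula of that kind.

The second line concerns fluctuations. The covariance kernel is due to
\citet{bs04}. Reading such kernels as Green functions is familiar from work on the
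Gaussian free field \citep{bor,dp}. Harmonic majorants and logarithmic test
functions are standard in potential theory, and the passage from an inequality to
membership in the image of an operator is a special case of the lemma of
\citet{doug}. What appears to be new is their use on the integral equation of [D].

\section{Detection by linear spectral statistics}

We observe $X=Z\Sigma_p^{1/2}$, where the $n\times p$ matrix $Z$ has iid real
entries with mean $0$, variance $1$ and fourth moment $3$. Let $\lambda_i$ be the
eigenvalues of $n^{-1}X^\top X$, and put $T_p(\varphi)=\sum_i\varphi(\lambda_i)$.
Fix a positive integer $h$ and probability distributions $H\ne\delta_0$ and
$G_0\neq G_1$ on a finite set $T\subset[0,\infty)$, the union of their supports.
The spectral distribution of $\Sigma_p$ is
\[
H_{p,i}=(1-h/p)H+(h/p)G_i ,
\]
with $i=0$ under the null and $i=1$ under the alternative. We let $p\to\infty$
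through values for which such matrices exist, with
$\gamma_p=p/n\to\gamma\in(0,\infty)$. This contains the model of [D], where
$\gamma_p=\gamma$.

Let $\I$ be a compact interval whose interior contains
\begin{equation}\label{interval}
\bigl[\,1_{\gamma<1}(1-\sqrt\gamma)^2\min T,\ (1+\sqrt\gamma)^2\max T\,\bigr].
\end{equation}
Let $\mathcal H(\I)$ be the real functions on $\I$ that extend analytically to a
neighborhood of $\I$, and $\mathcal W(\I)$ the real functions with an almost
everywhere derivative in $L^2(\I)$. Inner products and norms are those of $L^2$,
and functions in $L^2(\I)$ are extended by zero. We use two published results.

\medskip\noindent\emph{The Marchenko--Pastur law} \citep{mp,silv,bsbook}.
Let $\F_\gamma(H)$ be the limiting sample spectral distribution for population
spectrum $H$. It is supported in \eqref{interval}. Put
$s(z)=\int(x-z)^{-1}d\F_\gamma(H)(x)$ and $v(z)=\gamma s(z)-(1-\gamma)/z$. For $z$
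in the upper half-plane $\C^+$, the number $u(z)=-1/v(z)$ is the unique solution
$w\in\C^+$ of
\begin{equation}\label{psi}
\psi(w)=z,\qquad\text{where}\quad \psi(w)=w+\gamma\int\frac{tw}{w-t}\,dH(t).
\end{equation}
The same holds for any other distribution on $T$. The function $u$ extends
continuously and injectively to $\R$ (Lemma \ref{lem:u}).

\medskip\noindent\emph{The CLT for LSS} \citep[Theorem 1.1 and Eq.~(1.17)]{bs04}.
For $\varphi\in\mathcal H(\I)$, under hypothesis $i$,
\begin{equation}\label{clt}
T_p(\varphi)-p\int\varphi\,d\F_{\gamma_p}(H_{p,i})\Rightarrow
\mathcal N\bigl(b_\varphi,\la\varphi',K\varphi'\ra\bigr).
\end{equation}
Here $b_\varphi$ depends only on $\varphi,\gamma,H$, and $K$ is the integral
operator on $L^2(\I)$ with kernel
\begin{equation}\label{kernel}
k(x,y)=\frac1{2\pi^2}\log\Bigl(1+\frac{4\,\Im u(x)\,\Im u(y)}{|u(x)-u(y)|^2}\Bigr)
=\frac1{\pi^2}\log\biggl|\frac{u(x)-\overline{u(y)}}{u(x)-u(y)}\biggr| .
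\end{equation}
The kernel is usually written with $v$ in place of $u$, which does not change its
value. For $f$ in the image $\range(K)$, let $K^+f$ be the solution of $Kg=f$ of
least norm.

\medskip
For bounded $f$ on $\R$, let $Pf(w)=\pi^{-1}\int f(t)\,\Im w\,|w-t|^{-2}dt$ be its
Poisson integral. If $f$ is the distribution function of a compactly supported
signed measure of total mass zero, integration by parts gives
\begin{equation}\label{arg}
Pf(w)=-\frac1\pi\int\arg(w-t)\,df(t),\qquad \arg\in[0,\pi].
\end{equation}
When $f$ is a step function, this extends $Pf$ continuously to the real points
where $f$ has no jump, and there $Pf=f$. Define the step function $N$ and, for all
but finitely many $x$, the \emph{mean shift} $\Delta$ by
\begin{equation}\label{delta}
N(t)=(G_1-G_0)\bigl((-\infty,t]\bigr),\qquad \Delta(x)=PN(u(x)).
\end{equation}

\subsection{Main results}

For $\varphi\in\mathcal W(\I)$, put $\mu_\varphi=-h\la\varphi',\Delta\ra$ and
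$\sigma_\varphi^2=\la\varphi',K\varphi'\ra$. The next three theorems are those of
[D]. The last sentence of the first shows that \eqref{delta} agrees with the
definition of $\Delta$ given there.

\begin{theorem}[Gaussian limit]\label{thm:normal}
For each $\varphi\in\mathcal H(\I)$ there are constants $c_p$ such that
$T_p(\varphi)-c_p$ converges in law to $\mathcal N(0,\sigma_\varphi^2)$ under the
null and to $\mathcal N(\mu_\varphi,\sigma_\varphi^2)$ under the alternative.
Moreover, the weak limits
\[
\delta\F_\gamma(H,G_i)=\lim_{\ep\downarrow0}\ep^{-1}
\bigl[\F_\gamma((1-\ep)H+\ep G_i)-\F_\gamma(H)\bigr]
\]
exist as finite signed measures, and $\Delta$ is almost everywhere the
distribution function of $\delta\F_\gamma(H,G_1)-\delta\F_\gamma(H,G_0)$.
\end{theorem}

The \emph{efficacy} of $\varphi$ is $\mu_\varphi/\sigma_\varphi$. When
$\sigma_\varphi=0$, we read this as $+\infty$, $0$ or $-\infty$ according to the
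sign of $\mu_\varphi$. Let $\theta^*$ be the supremum of the efficacy over
$\mathcal W(\I)$, and call $\varphi$ \emph{optimal} if it attains $\theta^*$.

\begin{theorem}[Optimal LSS]\label{thm:opt}\leavevmode
\begin{enumerate}
\item If $\Delta\in\range(K)$, then $\theta^*=h\la\Delta,K^+\Delta\ra^{1/2}<\infty$,
and $\varphi$ is optimal exactly when $K\varphi'=-\eta\Delta$ for some $\eta>0$.
\item If $\Delta\notin\range(K)$, then $\theta^*=\infty$, and $\varphi$ is optimal
exactly when $K\varphi'=0$ and $\la\Delta,\varphi'\ra<0$.
\end{enumerate}
\end{theorem}

Now consider the tests that reject when $T_p(\varphi)-c_p$ falls outside a fixed
interval, with $\varphi\in\mathcal H(\I)$. Let $\Phi$ be the standard normal
distribution function, and $z_\alpha=\Phi^{-1}(\alpha)$.

\begin{theorem}[Maximal power]\label{thm:power}
Over all such tests of asymptotic level $\alpha\in(0,1)$, the supremum of the
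asymptotic power is $\Phi\bigl(z_\alpha+h\la\Delta,K^+\Delta\ra^{1/2}\bigr)$ if
$\Delta\in\range(K)$, and $1$ otherwise.
\end{theorem}

The proofs rest on a criterion that can be read off from the spikes. Put
\[
q(w)=\gamma\int_{t>0}\frac{t^2}{|w-t|^2}\,dH(t),\qquad
\Omega=\{w\in\C:q(w)>1\}.
\]
The set $\Omega$ is bounded, open and symmetric about $\R$. It contains the poles
of $\psi$, where $q=\infty$. We write $\supp N$ for the closure of $\{N\ne0\}$.

\begin{theorem}[Solvability]\label{thm:solv}
The following are equivalent:
\[
\textup{(a)}\ \supp N\subset\Omega;\qquad
\textup{(b)}\ \Delta\in\range(K);\qquad
\textup{(c)}\ \theta^*<\infty .
\]
\end{theorem}

On the real line $\psi'=1-q$, so $q(t)=1$ is the usual phase transition for a spike
$t$ \citep{by}. Condition (a) thus asks for two things. After common spikes are
cancelled, every spike must be strictly subcritical. In addition, $G_0$ and $G_1$
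must give the same mass to each component of $\Omega\cap\R$.

\subsection{Examples}

For white noise, take $H=G_0=\delta_1$ and $G_1=\delta_t$. Then $\Omega$ is the disc
$|w-1|<\sqrt\gamma$, and the maximal power is below one exactly when
$|t-1|<\sqrt\gamma$.

For a bulk with two components, take $H=(\delta_1+\delta_3)/2$, $\gamma=1/10$,
$G_0=\delta_1$ and $G_1=\delta_3$. Both spikes are subcritical. However, $q(2)=1/2$
and $2\in\supp N$, so the maximal power is one. The reason is that the alternative
moves a sample eigenvalue across the gap, as in the exact separation theorem of
\citet{bs99}. Hence the case left undecided in Section 7.1.4 of [D] does occur.

\section{Proofs}

\subsection{Main steps of the proofs}

\subsubsection{Four lemmas}

We state four lemmas, deduce the theorems from them, and then prove the lemmas in
order. The first describes the change of variable.

\begin{lemma}[Change of variable]\label{lem:u}
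The map $u$ extends to a homeomorphism of $\overline{\C^+}$ onto
$\overline{\C^+}\setminus\Omega$, with inverse $\psi$. For real $x,y$ we have
$|u(x)-u(y)|\ge|x-y|/2$. The set $S=\{x\in\R:\Im u(x)>0\}$ is open, nonempty and
contained in $\I$.
\end{lemma}

In particular $0\le k(x,y)\le C+\log^+(1/|x-y|)$, and $k$ vanishes off $\I\times\I$.
So $K$ is bounded and self-adjoint. It is also nonnegative, since $\la g,Kg\ra$ is a
variance when $g$ is a polynomial. Write $\|g\|_K=\la g,Kg\ra^{1/2}$. By
Cauchy--Schwarz, $\|g\|_K=0$ if and only if $Kg=0$.

\begin{lemma}[Mean shift]\label{lem:shift}
Let $\gamma_j\to\gamma$, and let $A_j,B_j\to H$ be probability distributions on $T$
with $B_j-A_j=\ep_j(G_1-G_0)$, $\ep_j>0$. Let $D_j$ be the distribution function of
$\ep_j^{-1}[\F_{\gamma_j}(B_j)-\F_{\gamma_j}(A_j)]$.
\begin{enumerate}
\item[(i)] $D_j\to\Delta$ weakly in $L^2(\R)$. The function $\Delta$ is nonzero in
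$L^2$ and vanishes almost everywhere off $\I$.
\item[(ii)] The measures $dD_j$ have uniformly bounded total variation.
\end{enumerate}
\end{lemma}

Part (ii) serves only to match \eqref{delta} with the definition in [D]. That paper
infers weak convergence from convergence of Stieltjes transforms, which for signed
measures requires such a bound, as $\ep^{-1}(\delta_\ep-\delta_0)$ shows.

\begin{lemma}[Maximum principle]\label{lem:max}\leavevmode
\begin{enumerate}
\item[(i)] If $\supp N\subset\Omega$, there is a constant $C$ such that
$|\la g,\Delta\ra|\le C\|Kg\|$ for all $g\in L^2(\I)$.
\item[(ii)] If $Kg=0$, then $g=0$ almost everywhere on $S$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Logarithmic test function]\label{lem:log}
If $|\la g,\Delta\ra|\le C\|g\|_K$ for some $C$ and all $g\in L^2(\I)$, then
$\supp N\subset\Omega$.
\end{lemma}

\subsubsection{Deducing the theorems}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
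Let $c_p=b_\varphi+p\int\varphi\,d\F_{\gamma_p}(H_{p,0})$. Apply Lemma
\ref{lem:shift}(i) with $A_p=H_{p,0}$, $B_p=H_{p,1}$ and $\ep_p=h/p$. The two
centerings in \eqref{clt} differ by
\[
h\int\varphi\,dD_p=-h\la\varphi',D_p\ra\longrightarrow\mu_\varphi ,
\]
which gives both limits. Next apply the lemma with $(H,G_i)$ in place of
$(G_0,G_1)$, with $A_j=H$ and $\gamma_j=\gamma$; the case $G_i=H$ is trivial. The
measures $dD_j$ are supported in $\I$. They converge against smooth functions by (i),
and hence against continuous functions by (ii). The distribution function of the
limit is given by \eqref{delta} with $G_i-H$ in place of $G_1-G_0$. Subtracting the
case $i=0$ from the case $i=1$ gives $\Delta$.
\end{proof}

Since $\varphi$ may be replaced by $-\varphi$, the number $\theta^*$ is the least
$\theta\in[0,\infty)$ such that
\begin{equation}\label{ineq}
h\,|\la g,\Delta\ra|\le\theta\,\|g\|_K\qquad\text{for all }g\in L^2(\I),
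\end{equation}
and $\theta^*=\infty$ if there is no such $\theta$.

\begin{proof}[Proof of Theorems \ref{thm:opt} and \ref{thm:solv}]
Assume (a). By Lemma \ref{lem:max}(i), $Kg\mapsto\la g,\Delta\ra$ is a well-defined
bounded functional on $\range(K)$. By the Riesz theorem there is an $f$ with
$\la g,\Delta\ra=\la Kg,f\ra$ for all $g$. Thus $\Delta=Kf$, which is (b).

Assume (b), and let $f=K^+\Delta$. Then $\|f\|_K^2=\la\Delta,K^+\Delta\ra$ is
positive, because $\Delta\ne0$. By Cauchy--Schwarz,
\[
\mu_\varphi=-h\la\varphi',Kf\ra\le h\,\|f\|_K\,\sigma_\varphi .
\]
Equality holds with $\sigma_\varphi>0$ exactly when $\|\varphi'+\eta f\|_K=0$ for
some $\eta>0$, that is, when $K\varphi'=-\eta\Delta$. This proves (c) and part 1 of
Theorem \ref{thm:opt}.

Finally, (c) implies (a) by \eqref{ineq} and Lemma \ref{lem:log}. This proves Theorem
\ref{thm:solv}, and so $\theta^*=\infty$ when $\Delta\notin\range(K)$. The efficacy of
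$\varphi$ is $+\infty$ exactly when $\sigma_\varphi=0<\mu_\varphi$, which gives part 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
A constant $\varphi$ has power equal to its level. A nonconstant
$\varphi\in\mathcal H(\I)$ has $\sigma_\varphi>0$, by Lemma \ref{lem:max}(ii) and
analyticity. By Theorem \ref{thm:normal} and the Neyman--Pearson lemma, its asymptotic
power is at most $\Phi(z_\alpha+|\mu_\varphi|/\sigma_\varphi)$. This value is
approached by sending one end of the acceptance interval to infinity. Both sides of
\eqref{ineq} are continuous in $g$, so it holds for all $g$ as soon as it holds for
polynomials. Hence the supremum of $|\mu_\varphi|/\sigma_\varphi$ over nonconstant
$\varphi\in\mathcal H(\I)$ is $\theta^*$, and Theorem \ref{thm:opt} gives the result.
\end{proof}

\subsection{Proof of Lemma \ref{lem:u}}

From \eqref{psi},
\begin{equation}\label{diff}
\frac{\psi(w)-\psi(w')}{w-w'}=1-\gamma\int_{t>0}\frac{t^2\,dH(t)}{(w-t)(w'-t)},
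\qquad\text{so}\qquad \Im\psi(w)=(1-q(w))\,\Im w .
\end{equation}
By uniqueness in \eqref{psi}, $u$ maps $\C^+$ bijectively onto $\{w\in\C^+:q(w)<1\}$,
with inverse $\psi$. The closure of this set is $\overline{\C^+}\setminus\Omega$,
because $q$ strictly decreases as $\Im w\ge0$ increases.

Since $\psi(\infty)=\infty$, the map $u$ is bounded on bounded sets. Its cluster set at
a real point $x$ is therefore a nonempty connected subset of the finite set
$\psi^{-1}(x)$, hence a single point. So $u$ extends continuously, and the identities
$\psi\circ u=\mathrm{id}$ and $u\circ\psi=\mathrm{id}$ pass to the closures. If
$q(w),q(w')\le1$, Cauchy--Schwarz bounds the quotient in \eqref{diff} by $2$ in modulus,
which gives the inequality.

The open set $S$ lies in $\I$, because $v$ is real on $\R\setminus(\I\cup\{0\})$. Above
each pole of $\psi$ there is a $w\in\C^+$ with $q(w)=1$, and then $\psi(w)\in S$.
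\qed

\subsection{Proof of Lemma \ref{lem:shift}}

(i) Differentiating $\psi(u(z))=z$ gives $\psi'(u)u'=1$. By the implicit function theorem
and uniqueness, $u(z)$ therefore depends smoothly on $z\in\C^+$, on $\gamma$ and on the
weights of $H$.

Fix $j$. For $0\le\tau\le1$, let $\psi_\tau,q_\tau,u_\tau,s_\tau$ be the functions attached
to $\gamma_j$ and $A_j+\tau(B_j-A_j)$, and write a dot for $\partial/\partial\tau$. As
$tw/(w-t)=w^2/(w-t)-w$ and $dN$ has mass zero,
$\dot\psi_\tau(w)=\ep_j\gamma_jw^2\int(w-t)^{-1}dN(t)$. Also
$\dot u_\tau=-u_\tau'\,\dot\psi_\tau(u_\tau)$ and
$\gamma_j\dot s_\tau=\dot u_\tau/u_\tau^2$. Hence
\[
\dot s_\tau(z)=-\ep_j\,\frac{\partial}{\partial z}\int\log(u_\tau(z)-t)\,dN(t).
\]
Integrating in $\tau$ and then in $z$ gives
\[
\int\log(z-x)\,dD_j(x)=\int_0^1\!\!\int\log(u_\tau(z)-t)\,dN(t)\,d\tau .
\]
There is no constant of integration: $\Im u_\tau(z)\ge\Im z$ by \eqref{diff}, so both sides
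tend to $0$ as $\Im z\to\infty$. Taking imaginary parts and using \eqref{arg}, we obtain
\begin{equation}\label{key}
PD_j(z)=\int_0^1PN(u_\tau(z))\,d\tau,\qquad z\in\C^+ .
\end{equation}

Since $|N|\le1$, this shows that $|D_j|\le1$ almost everywhere. For large $j$, the function
$D_j$ vanishes off $\I$. So the $D_j$ are bounded in $L^2$. As $j\to\infty$, the right side
of \eqref{key} tends to $PN(u(z))$. Every weak limit point $D$ thus satisfies
$PD=PN\circ u$, and letting $z$ descend to the real axis gives $D=\Delta$ almost
everywhere. If $\Delta$ were zero, the harmonic function $PN$ would vanish on the open set
$u(\C^+)$, and so $N$ would be zero.

(ii) Fix $y>0$ and $t\in T$. The smooth function $x\mapsto\arg(u_\tau(x+iy)-t)$ takes the
value $\alpha\in(0,\pi)$ only if $u_\tau(x+iy)=t+re^{i\alpha}$, where
\[
r\sin\alpha\,\bigl(1-q_\tau(t+re^{i\alpha})\bigr)=y .
\]
Clearing denominators gives a nontrivial polynomial equation in $r$ of degree at most
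$M=2|T|+1$. As $u_\tau$ is injective, each value is taken at most $M$ times, so the function
has variation at most $\pi M$. By \eqref{arg} and \eqref{key}, $PD_j(\cdot+iy)$ has variation
at most $2M$. Letting $y\downarrow0$ gives the same bound for $dD_j$.
\qed

\subsection{Proof of Lemma \ref{lem:max}}

For $g\in L^2(\I)$, consider the Green potential
\[
U(w)=\frac1{\pi^2}\int_\I\log\biggl|\frac{w-\overline{u(x)}}{w-u(x)}\biggr|\,g(x)\,dx,
\qquad w\in\C .
\]
By Lemma \ref{lem:u}, the set $\{x:|w-u(x)|<r\}$ has measure at most $4r$, for every $w$. So
the logarithms are uniformly square integrable for bounded $w$, and $U$ is continuous. Let $E$
be the union of $u(\I)$ and its mirror image in $\R$. Then $U$ is harmonic off $E$, and in
particular on $\Omega$. It vanishes at infinity, and $U(\bar w)=-U(w)$. By \eqref{kernel},
$U(u(x))=Kg(x)$, so $Kg$ is continuous on $\R$.

(i) We claim that
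\begin{equation}\label{major}
|U(w)|\le\bigl(P|Kg|\bigr)\bigl(\overline{\psi(w)}\bigr),\qquad w\in\Omega\cap\C^+ .
\end{equation}
On this bounded open set $\Im\psi<0$ by \eqref{diff}, so the right side is harmonic and
nonnegative. At a real boundary point, the left side tends to $0$. At any other boundary point
$w$ we have $q(w)=1$. Then $x=\psi(w)$ is real and $w=u(x)$, so both sides tend to $|Kg(x)|$.
The maximum principle, applied to $\pm U$, proves \eqref{major}.

The Poisson kernel at height $y$ has $L^2$ norm $(2\pi y)^{-1/2}$. So \eqref{major},
\eqref{diff} and the symmetry of $U$ give
\[
|U(w)|\le\frac{\|Kg\|}{\sqrt{2\pi\,(q(w)-1)\,|\Im w|}},\qquad w\in\Omega\setminus\R .
\]
Since $\supp N$ is compact, there are $r,c>0$ such that $q\ge1+c$ at all points within distance
$r$ of it. Write $U_y$ for the vertical derivative of $U$. For $t\in\supp N$, harmonicity gives
\[
|U_y(t)|=\biggl|\frac1{\pi r}\int_0^{2\pi}U(t+re^{i\alpha})\sin\alpha\,d\alpha\biggr|
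\le\frac{2\,\|Kg\|}{r\sqrt{2\pi cr}} .
\]
On the other hand, differentiating under the integral sign gives
$U_y(t)=2\pi^{-2}\int g(x)\,\Im u(x)\,|u(x)-t|^{-2}dx$. By \eqref{delta} and Fubini's theorem,
\[
\la g,\Delta\ra=\frac\pi2\int N(t)\,U_y(t)\,dt .
\]
Points $x$ with $u(x)$ real contribute nothing to either side, since $u(x)\notin\supp N$. The
last two displays prove (i).

(ii) If $Kg=0$, then $U$ vanishes on $E$ and at infinity, so $U\equiv0$ by the maximum principle.
The distributional Laplacian of $U$ on $\C^+$ is $-2/\pi$ times the image of the measure
$1_S\,g\,dx$ under the injective map $u$. Hence $g=0$ almost everywhere on $S$.
\qed

\subsection{Proof of Lemma \ref{lem:log}}

Since $k$ and $\Delta$ vanish off $\I$, the hypothesis holds for all $g\in L^2(\R)$. Fix a real
$a\notin\Omega$. We must show that $N(a+)=N(a-)=0$.

Let $x_0=\psi(a)$, so that $u(x_0)=a$. Near $a$, write $\psi(w)-x_0=\lambda(w)^m$, with $m\ge1$
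and $\lambda$ univalent. For small $\zeta\ne0$ in the sector $0\le\arg\zeta\le\pi/m$, the ratio
$\lambda(u(x_0+\zeta^m))/\zeta$ is continuous and is an $m$th root of unity, so it is constant.
Therefore
\[
u(x_0+\zeta^m)=\chi(\zeta),\qquad
\chi\text{ analytic near }0,\quad\chi(0)=a,\quad\chi'(0)\ne0 .
\]
The two edges of the sector correspond to the points $x_0\pm r^m$, $r>0$. This has two
consequences.

First, $\arg(u(x_0\pm r^m)-a)$ tends to a limit $\alpha_\pm$ as $r\downarrow0$, and
$\alpha_--\alpha_+=\pi/m$. By \eqref{arg},
\begin{equation}\label{limits}
\Delta(x_0\pm r^m)\longrightarrow
\ell_\pm:=\Bigl(1-\frac{\alpha_\pm}\pi\Bigr)N(a+)+\frac{\alpha_\pm}\pi\,N(a-).
\end{equation}
Second, $\chi$ is bi-Lipschitz near $0$ and $\chi(0)$ is real. By \eqref{kernel}, there are
$\delta,C_1>0$ such that, with the same sign in both arguments,
\[
k(x_0\pm r^m,\,x_0\pm\rho^m)\le\log\Bigl(1+\frac{C_1r\rho}{(r-\rho)^2}\Bigr),
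\qquad 0<r,\rho<\delta .
\]

Fix a sign. Let $g_L(x)=1/(m|x-x_0|)$ at the points $x=x_0\pm r^m$ with $\delta e^{-L}<r<\delta$,
and $g_L=0$ elsewhere. In the variable $r$, the measure $g_L\,dx$ is $dr/r$. Hence, as
$L\to\infty$,
\[
\la g_L,\Delta\ra=\ell_\pm L+o(L),\qquad
\|g_L\|_K^2\le L\int_0^\infty\log\Bigl(1+\frac{C_1\xi}{(1-\xi)^2}\Bigr)\frac{d\xi}\xi=O(L).
\]
The hypothesis forces $\ell_+=\ell_-=0$. Since $\alpha_+\ne\alpha_-$, the two equations
\eqref{limits} give $N(a+)=N(a-)=0$.
\qed

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Bai and Silverstein(1999)]{bs99}
Z.~D. Bai and J.~W. Silverstein. Exact separation of eigenvalues of large dimensional sample
covariance matrices. \emph{Ann. Probab.}, 27:1536--1555, 1999.

\bibitem[Bai and Silverstein(2004)]{bs04}
Z.~D. Bai and J.~W. Silverstein. CLT for linear spectral statistics of large-dimensional sample
covariance matrices. \emph{Ann. Probab.}, 32:553--605, 2004.

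\bibitem[Bai and Silverstein(2010)]{bsbook}
Z.~D. Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}.
Springer, second edition, 2010.

\bibitem[Bai and Yao(2012)]{by}
Z.~D. Bai and J.~Yao. On sample eigenvalues in a generalized spiked population model.
\emph{J. Multivariate Anal.}, 106:167--177, 2012.

\bibitem[Baik et~al.(2005)]{bbp}
J.~Baik, G.~Ben~Arous, and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull
complex sample covariance matrices. \emph{Ann. Probab.}, 33:1643--1697, 2005.

\bibitem[Belinschi and Shlyakhtenko(2012)]{bel}
S.~T. Belinschi and D.~Shlyakhtenko. Free probability of type B: analytic interpretation and
applications. \emph{Amer. J. Math.}, 134:193--234, 2012.

\bibitem[Biane(1997)]{biane}
P.~Biane. On the free convolution with a semi-circular distribution.
\emph{Indiana Univ. Math. J.}, 46:705--718, 1997.

\bibitem[Borodin(2014)]{bor}
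A.~Borodin. CLT for spectra of submatrices of Wigner random matrices.
\emph{Mosc. Math. J.}, 14:29--38, 2014.

\bibitem[Capitaine(2013)]{cap}
M.~Capitaine. Additive/multiplicative free subordination property and limiting eigenvectors of
spiked additive deformations of Wigner matrices and spiked sample covariance matrices.
\emph{J. Theoret. Probab.}, 26:595--648, 2013. arXiv:1103.2899.

\bibitem[Dobriban(2017)]{dob}
E.~Dobriban. Sharp detection in PCA under correlations: all eigenvalues matter.
\emph{Ann. Statist.}, 45:1810--1833, 2017. [D] is arXiv:1602.06896, February 2016.

\bibitem[Douglas(1966)]{doug}
R.~G. Douglas. On majorization, factorization, and range inclusion of operators on Hilbert space.
\emph{Proc. Amer. Math. Soc.}, 17:413--415, 1966.

\bibitem[Dumitriu and Paquette(2018)]{dp}
I.~Dumitriu and E.~Paquette. Spectra of overlapping Wishart matrices and the Gaussian free field.
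\emph{Random Matrices Theory Appl.}, 7, 2018. arXiv:1410.7268.

\bibitem[Marchenko and Pastur(1967)]{mp}
V.~A. Marchenko and L.~A. Pastur. Distribution of eigenvalues for some sets of random matrices.
\emph{Mat. Sb.}, 72(114):507--536, 1967.

\bibitem[Onatski et~al.(2013)]{omh}
A.~Onatski, M.~J. Moreira, and M.~Hallin. Asymptotic power of sphericity tests for
high-dimensional data. \emph{Ann. Statist.}, 41:1204--1231, 2013.

\bibitem[Shlyakhtenko(2018)]{shl}
D.~Shlyakhtenko. Free probability of type B and asymptotics of finite-rank perturbations of random
matrices. \emph{Indiana Univ. Math. J.}, 67:971--991, 2018. arXiv:1509.08841.

\bibitem[Silverstein(1995)]{silv}
J.~W. Silverstein. Strong convergence of the empirical distribution of eigenvalues of large
dimensional random matrices. \emph{J. Multivariate Anal.}, 55:331--339, 1995.

\bibitem[Silverstein and Choi(1995)]{sc}
J.~W. Silverstein and S.-I. Choi. Analysis of the limiting spectral distribution of large
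dimensional random matrices. \emph{J. Multivariate Anal.}, 54:295--309, 1995.

\bibitem[Wang et~al.(2014)]{wsy}
Q.~Wang, J.~W. Silverstein, and J.~Yao. A note on the CLT of the LSS for sample covariance matrix
from a spiked population model. \emph{J. Multivariate Anal.}, 130:194--207, 2014.

\end{thebibliography}
}

\end{document}
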